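\documentclass[10pt,pra,twocolumn,floatfix]{revtex4-1}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\def\eq#1{Eq.~(\ref{eq:#1})}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Exact hypercubic graph states from a single optical parametric oscillator\\ with a minimal pump}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A scheme is presented in which one optical parametric oscillator, with one nonlinear interaction, prepares nearest-neighbor cluster states of any dimension $D$. The pump is a Gaussian beam made of a carrier and $D$ pairs of sidebands in quadrature with it, and the modes of negative orbital angular momentum are measured by homodyne detection.
We solve for the nullifiers of the remaining modes in closed form. No graph edge is neglected, and the nullifier noise falls exponentially with the squeezing parameter, uniformly in the number of modes.
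Five pump frequencies give the square lattice and seven the cubic lattice, and we prove that $2D+1$ is the minimum for large lattices in this configuration.
A structured carrier turns the orbital angular momentum into a lattice direction and lowers these numbers to three and five.
\end{abstract}

\maketitle

\section{Introduction}
One-way quantum computing reduces an algorithm to local measurements on a cluster state~\cite{Raussendorf2001}. Over continuous variables (CV), this state is defined by the squeezing of its nullifiers $\vec P-A\vec Q$, where $A$ is the adjacency matrix of a graph~\cite{Zhang2006,Menicucci2006,Gu2009}. The square lattice is universal and has a finite squeezing threshold for fault tolerance~\cite{Gottesman2001,Menicucci2014ft}, and the cubic lattice supports topological error correction~\cite{Raussendorf2006}. A source should therefore deliver such a lattice \emph{exactly}. By this we mean that, with fixed weights and no edge neglected, the nullifier noise tends to zero with increasing squeezing, uniformly in the size of the graph.

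One route is to interfere squeezed beams. It can produce any graph~\cite{vanLoock2007,Ferrini2015} and, combined with multiplexing, has yielded large one-dimensional~\cite{Yokoyama2013,Chen2014,Gillet2026} and two-dimensional~\cite{Asavanant2019,Larsen2019} cluster states. Hypercubic lattices can be woven from $D$ optical parametric oscillators (OPOs) and an interferometer~\cite{Wang2014a}, and a three-dimensional state was obtained by choosing the mode basis of a synchronously pumped OPO~\cite{Roh2025}. Zhu \emph{et al.} replaced the interferometer with a phase modulator acting on the quantum comb~\cite{Zhu2021}, an idea since demonstrated~\cite{Zhou2024}. Their lattices carry weak spurious edges, so the modulation index must be lowered as the squeezing grows.

A second route lets the pump spectrum alone define the graph~\cite{Menicucci2007}. Every graph results from some multimode squeezing Hamiltonian~\cite{Zippilli2020}, but energy conservation allows only couplings that depend on the sum of the two frequencies. To our knowledge, the only exact universal lattice known under this constraint is that of Menicucci, Flammia, and Pfister~\cite{Menicucci2008,Flammia2009}. It is two-dimensional, relies on a self-inverse coupling matrix, and takes 15 pump frequencies, a crystal with three concurrent interactions, and four modes per lattice site. Simpler pumps give approximate lattices, as seen in microcombs~\cite{WangZ2024} and in microwave combs. There, Lingua \emph{et al.} made ladders with three tones phased to cancel unwanted mixing products~\cite{Lingua2025}, then honeycomb and square lattices with three and four tones and up to 1.2 dB of nullifier squeezing~\cite{Lingua2026}. They left open whether pump engineering can suppress the accompanying hidden entanglement~\cite{Gonzalez2021}.

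Transverse modes offer further freedom. Yang \emph{et al.}~\cite{Yang2020} considered a self-imaging OPO with two pump frequencies and derived the graph of its Laguerre-Gaussian (LG) modes analytically. That graph is complete bicolorable, and one-dimensional structures emerge from it once the edges below a squeezing-dependent threshold are discarded. Barros \emph{et al.}~\cite{Barros2021} reached two dimensions with structured pumps followed by a delay line.

Here we show that the OPO of Ref.~\cite{Yang2020} generates exact lattices of every dimension if its pump is changed and half of its modes are measured. The square lattice then takes five pump frequencies, one interaction, and two modes per site, with no interferometer, delay line, or modulator entangling the output. Section~II describes the system, gives the nullifier covariance, and states the lower bound on the number of pump frequencies. Section~III evaluates the formulas for eight modes and for about $10^4$ lattice sites, and includes the cavity threshold and losses. The proofs are in the Appendix.

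\section{Physical system and exact solutions}
A type I crystal sits in a self-imaging cavity whose modes $\hat a_{n,\mu}$ have frequency $\omega+n\Delta$ and orbital angular momentum (OAM) $\mu$, with $\Delta$ the free spectral range. We adopt the idealizations of Ref.~\cite{Yang2020}: the pump is undepleted, and phasematching is flat over $N$ frequencies placed symmetrically about $\omega$ and vanishes elsewhere. A Gaussian pump tone of frequency $2\omega+p\Delta$ and complex amplitude $\kappa_p$ creates photon pairs of opposite OAM. For a fixed $j\geq1$, call $a_n=\hat a_{n,j}$ the signal modes and $b_n=\hat a_{-n,-j}$ the idler modes. Then
\begin{equation}\label{eq:H}
H=i\hbar\xi\sum_{n,n'}K_{nn'}\,a_n^\dag b_{n'}^\dag+\text{H.c.},\quad K_{nn'}=\kappa_{n-n'},
\end{equation}
so that $K$ is the off-diagonal block of the adjacency matrix of the $\mathcal H$ graph. Reference~\cite{Yang2020} treats $\kappa_{\pm1}=1$. We write $Q=(a+a^\dag)/\sqrt2$ and $P=(a-a^\dag)/(i\sqrt2)$, give all variances in units of the single-mode vacuum variance, and use $\|\cdot\|$ for the operator norm.

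The singular value decomposition of $K$ splits the OPO into independent two-mode squeezers. The pair with singular value $s$ has squeezed and antisqueezed variances $V_-(s)$ and $V_+(s)$. In the Hamiltonian model of Refs.~\cite{Menicucci2008,Yang2020,Zhu2021},
\begin{equation}\label{eq:Vham}
V_\mp(s)=e^{\mp2rs},\qquad r=\xi t.
\end{equation}
For the narrowband output of a cavity with equal linewidths and uniform efficiency $\eta$, one has instead~\cite{Collett1984}
\begin{equation}\label{eq:Vcav}
V_\mp(s)=1\mp\frac{4\eta x}{(1\pm x)^2},\qquad x=\frac{s}{s_{\rm th}}<1,
\end{equation}
where $s_{\rm th}$ marks the oscillation threshold.

The spread of the singular values is the obstacle to be overcome. Suppose that $K$ is real and that the $\mathcal H$ graph, scaled by a weight $g$, is read as the cluster graph. The nullifiers are then $\vec P_a+gK\vec P_b$ and $\vec Q_b-gK^T\vec Q_a$. Their components along a singular pair have variance
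\begin{equation}\label{eq:floor}
\tfrac12\left[(1+gs)^2V_-+(1-gs)^2V_+\right]\geq|1-g^2s^2|,
\end{equation}
since $V_+V_-\geq1$. No amount of squeezing removes this floor unless all the $s$ are equal, which is the self-inverse case. One may keep the dense graph instead, but the smallest singular value of the $N$-mode chain of Ref.~\cite{Yang2020} is $2\sin[\pi/(2N+2)]$. Its worst nullifier combination thus loses its squeezing as $N$ grows.

We avoid both problems by placing the target graph in the \emph{imaginary} part of $K$. Let $A$ be any real symmetric matrix and $X$ any real invertible matrix, and take
\begin{equation}\label{eq:K}
K=(1+iA)X.
\end{equation}
Measure $P$ on each idler mode and displace the signal modes by a fixed linear function of the outcomes. Every outcome is accepted. Our main result (see Appendix~\ref{app:main}) is that \emph{the signal nullifiers $\vec P-A\vec Q$ then have zero mean and covariance matrix}
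\begin{equation}\label{eq:main}
\Gamma=(X^{-1})^T\,|K|^2\,\epsilon(|K|)\,X^{-1},\quad
\epsilon=\frac{2V_+V_-}{V_++V_-},
\end{equation}
\emph{where $|K|=(K^\dag K)^{1/2}$. If $s_0$ is the smallest singular value of $X$ and $s^2\epsilon(s)$ is nonincreasing on $[s_0,\|K\|]$, then}
\begin{equation}\label{eq:bound}
\|\Gamma\|\leq\epsilon(s_0).
\end{equation}
Equation~(\ref{eq:main}) holds for every $N$, boundaries included, and for arbitrary functions $V_\pm$. As $\epsilon\leq2V_-$, the noise is controlled by the squeezed variances alone, however unequal the gains. For $X=1$ in the model of \eq{Vham},
\begin{align}
\Gamma&=(1+A^2)\sech\!\big(2r\sqrt{1+A^2}\big),\label{eq:Gsimple}\\
\|\Gamma\|&\leq\sech2r\qquad(r\geq1.04),\label{eq:sech}
\end{align}
whatever the size, valence, and weights of the graph.

Two known ingredients enter the proof. One is the remote preparation of squeezing by homodyne detection~\cite{Paris2003,Yoon2026}. The other is the unitary $(1+iA)(1+A^2)^{-1/2}$, which describes the interferometer that turns squeezed modes into a cluster state~\cite{vanLoock2007,Ferrini2015}. Direct generation requires the \emph{square} of this unitary as the polar factor of the coupling matrix~\cite{Zippilli2020}. With the idlers measured, its first power suffices, and that is the polar factor of a matrix as sparse as the graph itself.

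This sparsity makes \eq K compatible with \eq H. For an integer $L\geq3$ and real weights $g_d\neq0$, choose
\begin{equation}\label{eq:pump}
\kappa_0=1,\qquad\kappa_{\pm L^{d-1}}=ig_d,\qquad d=1,\dots,D,
\end{equation}
with a hierarchy of spacings like that of Refs.~\cite{Wang2014a,Zhu2021}. Then $K=1+iA$, where $A_{nn'}=g_d$ if $|n-n'|=L^{d-1}$ and $A_{nn'}=0$ otherwise. Number $N=L^D$ modes from zero and read the base-$L$ digits of $n$ as coordinates: $A$ is the hypercubic lattice with helical boundaries. Measuring $Q$ deletes a vertex~\cite{Gu2009}, and this cannot increase the covariance of the other nullifiers, which commute with the measurement. Deleting the modes that have a digit $L-1$ leaves the open lattice of side $L-1$.

The pump of \eq{pump} cannot be simplified. Consider an unbounded comb in the model of \eq{Vham}, any finite set of Gaussian pump tones with arbitrary integer offsets and complex amplitudes, and a measurement of the same quadrature on all idlers. We prove in Appendix~\ref{app:min} that \emph{for every $D$ there is an $L_0$ such that, for $L\geq L_0$, the nullifier variances of the lattice tend to zero as $r\to\infty$ only if the pump has at least $2D+1$ tones.} The competing pump may depend on $L$ in any way. In particular, two tones never give an exact chain by this method.

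At finite squeezing a pure Gaussian state has a complex graph $Z$, defined by $(\vec P-Z\vec Q)|\psi\rangle=0$~\cite{Menicucci2011}. Under the conditions of \eq{sech}, and with $\epsilon=\epsilon(|K|)$,
\begin{equation}\label{eq:Z}
Z=\frac{A+i\epsilon}{1-i\epsilon A},\qquad\|Z-A\|\leq\sech2r.
\end{equation}
The imaginary part of $Z$ is small but not diagonal, which signals hidden entanglement~\cite{Gonzalez2021}. It can be removed in two ways (Appendix~\ref{app:canon}). First, for any $\delta>0$, classically correlated random displacements turn the state into the canonical cluster state of graph $A$, that is, controlled-$Z$ gates applied to independent squeezed thermal modes. These modes have variances
\begin{equation}\label{eq:twirl}
v_P=(1+\delta)\|\Gamma\|,\quad v_Q=\big(1+\tfrac1\delta\big)\max_s\frac{V_++V_-}2,
\end{equation}
both bounded independently of $N$ for the pump of \eq{pump}. Second, on an unbounded comb, adding tones of exponentially decreasing amplitude gives the pure state $Z=A+iv$ for any chosen scalar $0<v<1$. Once the idlers are measured, the question of Ref.~\cite{Lingua2026} therefore has a positive answer.

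The factor $X$ accounts for the spatial modes. For a thin crystal at the beam waist, tones that share one Gaussian profile give $K=(1+iA)\otimes C$, with $C$ the real matrix of transverse overlaps. This is \eq K with $X=1\otimes C$. Every signal transverse mode thus carries a copy of the same graph, even though the overlaps differ and couple different radial orders.

These copies can also be joined. Let the cavity resonate only the modes of radial index zero with $\mu=\pm1,\dots,\pm m$. Write $w$ for the complex transverse coordinate, scaled so that the fundamental cavity profile is $e^{-|w|^2/2}$. Give the sidebands the profile $e^{-\gamma|w|^2}$ and the carrier the profile
\begin{equation}\label{eq:vortex}
e^{-\gamma|w|^2}\left[1+ig'\left(\frac w\rho+\bar w\right)\right],\qquad\rho=\frac1{1+\gamma},
\end{equation}
with $g'$ real. This adds two first-order vortices of unequal amplitude. The imbalance compensates exactly for the decrease of the overlap with OAM (Appendix~\ref{app:oam}). Equation~(\ref{eq:K}) holds again, with $s_0=\rho^{m+1}$ and the graph
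\begin{equation}\label{eq:Aoam}
A\otimes1+1\otimes A',\quad A'_{j,j+1}=A'_{j+1,j}=g'\sqrt{j+1},
\end{equation}
all other entries of $A'$ being zero. The OAM has become one more lattice direction. Three pump frequencies now give a weighted $N\times m$ square lattice, and five give a cubic one. For a pump wide enough that $\gamma\leq1/(m+1)$, one has $s_0\geq1/e$.

\section{Illustrative examples}
We now evaluate these expressions at two scales, for the pump of \eq{pump} with equal weights $g_d=g>0$. All numbers come from the closed formulas; none is simulated.

\subsection{Small scale}
Take eight modes ($N=4$), $D=1$, and $g=1/2$. The pump is that of Ref.~\cite{Yang2020} with one tone added at $2\omega$, in quadrature with the other two, and
\begin{equation}
K=\frac12\begin{pmatrix}2&i&0&0\\i&2&i&0\\0&i&2&i\\0&0&i&2\end{pmatrix}.
\end{equation}
Its closest precedent is the three-tone ladder pump of Ref.~\cite{Lingua2025}. After the idler measurement, the nullifiers are $P_n-(Q_{n-1}+Q_{n+1})/2$, with one neighbor missing at each end. The eigenvalues of $A$ are $\cos(k\pi/5)$, $k=1,\dots,4$. For 10 dB of carrier squeezing, $e^{2r}=10$, \eq{Gsimple} gives $\Gamma$ the doubly degenerate eigenvalues 0.195 and 0.171. Both lie below $\sech2r=0.198$.

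\subsection{Large scale}
A phasematching band can hold about $10^4$ frequencies~\cite{Yang2020}. Five tones at offsets $0,\pm\Delta,\pm100\Delta$ then yield a $99\times99$ square lattice. Seven tones at $0,\pm\Delta,\pm21\Delta,\pm441\Delta$ yield a $20\times20\times20$ cubic lattice, which becomes the lattice of Ref.~\cite{Raussendorf2006} when the sites with all-even or all-odd coordinates are deleted. The bound 0.198 found for eight modes applies unchanged to both. For the square lattice with $g=1/4$, we have $\|K\|\leq\sqrt2$, so no mode pair is squeezed by more than 14.2 dB. Squeezing of 15 dB has been observed in a single mode~\cite{Vahlbruch2016}.

In a cavity, the most strongly coupled pair sets the threshold and limits the others. With $\eta=1$, \eq{Vcav} gives
\begin{equation}\label{eq:epscav}
\epsilon=\frac{(1-x^2)^2}{1+6x^2+x^4},
\end{equation}
and $x^2\epsilon$ decreases for $1/3\leq x^2<1$. On a finite comb $\|A\|<\lambda\equiv2Dg$, so the OPO stays just below threshold if the carrier is set at $x^2=1/(1+\lambda^2)$. For $\lambda^2\leq2$, \eq{bound} becomes
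\begin{equation}\label{eq:cavbound}
\|\Gamma\|\leq\frac{\lambda^4}{8+8\lambda^2+\lambda^4}.
\end{equation}
For the square lattice this is $1/17$ at $g=1/4$ and $1/161$ at $g=1/8$. To compare different weights, apply the local squeezing $Q\to\sqrt g\,Q$, $P\to P/\sqrt g$, which gives unit weights and noise $\Gamma/g$. By \eq{cavbound}, this noise is at most $2D^4g^3$. Within the linearized theory, the same $2D+1$ tones thus reach any noise level in a lossless cavity too. Uniform loss leaves the graph unchanged and only raises $\epsilon$, which remains below $2V_-$.

The canonical unit-weight square lattice, supplied with the ancillas of Ref.~\cite{Gottesman2001}, is fault tolerant above a squeezing threshold of at most 20.5 dB~\cite{Menicucci2014ft}. The threshold is the same for squeezed thermal inputs, whatever their excess antisqueezing~\cite{Walshe2019}. By Eqs.~(\ref{eq:sech}) and (\ref{eq:twirl}), the five-tone state meets this condition at every size once $\sech(2r)/g<10^{-2.05}$. For $g=1/4$ this means about 30 dB of carrier squeezing, far beyond present sources. What we establish is that the requirement is finite and independent of size.

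\section{Conclusion}
A carrier with quadrature sidebands, followed by homodyne detection of the idlers, writes the sideband spectrum directly into the cluster graph of the signal modes. A single spatially multimode OPO thereby produces exact nearest-neighbor lattices in any dimension, with the closed-form noise of \eq{main}. Three remarks delimit this result.
\begin{itemize}
\item[{\em (i)}] The self-inverse condition is no longer needed. The price is the measurement of half of the modes, a classical linear feedforward, and at most a factor of two in the squeezed variances.
\item[{\em (ii)}] The count $2D+1$ is optimal for Gaussian-beam pumps and a uniform idler measurement. Structured pumps need fewer frequencies, as \eq{vortex} shows, and we have no corresponding bound for arbitrary measurement patterns.
\item[{\em (iii)}] Flat phasematching and equal linewidths are assumptions of the model. In the Hamiltonian model, the added noise is controlled by the operator norm of the error in $K$, with no dependence on $N$ [\eq{robust}]. The allowed error does shrink as the squeezing grows.
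\end{itemize}

\appendix
\section{Derivation of the graph states and of the minimal pump}

\subsection{Covariance of the nullifiers}\label{app:main}
Let $R=(1+A^2)^{1/2}$ and $W=(1+iA)R^{-1}$. The matrix $W$ is unitary because $A$ is real symmetric. The matrix $RX$ is real, so $RX=O_1SO_2^T$ with $O_{1,2}$ \emph{real} orthogonal and $S=\mathrm{diag}(s_k)$ positive. Hence
\begin{equation}
K=WO_1SO_2^T,\qquad|K|=O_2SO_2^T.
\end{equation}
In the modes $\vec\alpha=O_1^TW^\dag\vec a$ and $\vec\beta=O_2^T\vec b$, the Hamiltonian reads $H=i\hbar\xi\sum_ks_k\alpha_k^\dag\beta_k^\dag+\text{H.c.}$ Equal damping and uniform loss keep their form under this change of modes, so the pairs are independent in both models. Expanding $W^\dag=R^{-1}(1-iA)$ gives
\begin{align}
\vec Q_\alpha&=O_1^TR^{-1}(\vec Q+A\vec P),\nonumber\\
\vec P_\alpha&=O_1^TR^{-1}(\vec P-A\vec Q),\qquad\vec P_\beta=O_2^T\vec P_b.\label{eq:quad}
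\end{align}
Because $O_2$ is real, measuring $P$ on every physical idler also measures it on every mode $\beta_k$.

Within a pair, $P_\alpha$, $P_\beta$, and $Q_\alpha$ have variance $\bar V=(V_++V_-)/2$. The covariance of $P_\alpha$ with $P_\beta$ is $-\chi\bar V$, where $\chi=(V_+-V_-)/(V_++V_-)$, and $Q_\alpha$ is uncorrelated with both. Gaussian conditioning on $P_\beta$ therefore leaves $Q_\alpha$ unchanged. It gives $P_\alpha$ the mean $-\chi P_\beta$ and the variance
\begin{equation}
\bar V(1-\chi^2)=V_+V_-/\bar V=\epsilon.
\end{equation}
For outcomes $\vec P_b=\vec y$, inverting \eq{quad} yields $\langle\vec Q\rangle=A\vec u$ and $\langle\vec P\rangle=-\vec u$, with
\begin{equation}
\vec u=R^{-1}O_1\chi(S)O_2^T\vec y.
\end{equation}
Single-mode displacements cancel these means.

Since $R$ is symmetric, $R=(X^{-1})^TO_2SO_1^T$, and so
\begin{equation}
\vec P-A\vec Q=RO_1\vec P_\alpha=(X^{-1})^TO_2S\vec P_\alpha.
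\end{equation}
Its covariance is $(X^{-1})^TO_2S^2\epsilon(S)O_2^TX^{-1}$, which is \eq{main}. Next, $|K|^2=X^T(1+A^2)X\geq s_0^2$, so all $s_k\geq s_0$. Monotonicity gives $s_k^2\epsilon(s_k)\leq s_0^2\epsilon(s_0)$, and $\|X^{-1}\|=1/s_0$ then gives \eq{bound}.

For \eq{Vham}, $\epsilon=\sech2rs$, and $s^2\epsilon$ is nonincreasing wherever $rs\tanh2rs\geq1$. This holds for $rs\geq1.04$. For \eq{epscav}, the numerator $x^2(1-x^2)^2$ of $x^2\epsilon$ decreases for $1/3\leq x^2<1$, while the denominator increases.

Now let $X=1$ in the model of \eq{Vham}, so that $O_1=O_2$ and $|K|=R$. Then $\bar V=1/\epsilon$, and each mode $\alpha_k$ is left in the pure state annihilated by $P_\alpha-i\epsilon Q_\alpha$. By \eq{quad}, the signal state is annihilated by $(1-i\epsilon A)\vec P-(A+i\epsilon)\vec Q$. This gives the matrix $Z$ of \eq Z. The bound follows from $Z-A=i\Gamma(1-i\epsilon A)^{-1}$ and $\|(1-i\epsilon A)^{-1}\|\leq1$.

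Finally, in the model of \eq{Vham}, replace $K$ with $K+\delta K$ and keep the same feedforward. The corrected nullifiers $\vec P-A\vec Q+RO_1\chi(S)O_2^T\vec P_b$ are a linear map of the output quadratures, of norm at most $\sqrt2\|R\|$. The quadratures evolve by $e^{r\mathcal M}$, where $\mathcal M$ is real-linear in $K$ and $\|\mathcal M\|=\|K\|$. Duhamel's formula bounds the change of $e^{r\mathcal M}$, and the perturbed covariance $\Gamma'$ obeys
\begin{equation}\label{eq:robust}
\|\Gamma'\|^{\frac12}\leq\|\Gamma\|^{\frac12}+\sqrt2\,r\|R\|\,\|\delta K\|\,e^{r(\|K\|+\|\delta K\|)}.
\end{equation}

\subsection{Reduction to canonical cluster states}\label{app:canon}
The variables $\vec Q$ and $\vec P-A\vec Q$ are the quadratures obtained by undoing the controlled-$Z$ gates of the graph. Let $\Sigma$ be their covariance matrix, with diagonal blocks $\Sigma_Q$ and $\Gamma$. The transformation in \eq{quad} is orthogonal and $\epsilon\leq\bar V$, so $\|\Sigma_Q\|\leq\max\bar V$. The Cauchy-Schwarz inequality gives
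\begin{equation}
\Sigma\leq\begin{pmatrix}(1+\frac1\delta)\Sigma_Q&0\\0&(1+\delta)\Gamma\end{pmatrix}\leq\begin{pmatrix}v_Q&0\\0&v_P\end{pmatrix}.
\end{equation}
The difference between the last matrix and $\Sigma$ is thus the covariance of a classical Gaussian distribution. Displacements drawn from it produce the centered Gaussian state of covariance $\mathrm{diag}(v_Q,v_P)$, which is the state announced in \eq{twirl}.

For the second method, and for the lower bound, we need the signal state for an arbitrary $K$ in the model of \eq{Vham}. Write $K=U|K|$ and $T=U\tanh(r|K|)$. The output $|\Psi\rangle$ satisfies $\vec a|\Psi\rangle=T\vec b^\dag|\Psi\rangle$ and $\vec b|\Psi\rangle=T^T\vec a^\dag|\Psi\rangle$. The outcomes only displace the signal, so we may project on $\langle\vec P_b=0|$, on which $\vec b$ and $\vec b^\dag$ act identically. The signal state therefore obeys
\begin{equation}\label{eq:B}
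\vec a|\psi\rangle=B\vec a^\dag|\psi\rangle,\qquad B=TT^T.
\end{equation}
For any matrix $Z$,
\begin{equation}\label{eq:cayley}
\vec P-Z\vec Q=\frac{(1-iZ)\vec a-(1+iZ)\vec a^\dag}{i\sqrt2},
\end{equation}
so the graph of the state is fixed by $B=(1-iZ)^{-1}(1+iZ)$.

On an unbounded comb, $K$ acts in Fourier space as multiplication by $K(z)=\sum_p\kappa_pz^p$, with $|z|=1$, and transposition sends $z$ to $1/z$. Hence
\begin{equation}\label{eq:Bz}
B(z)=T(z)T(1/z),\quad T=\frac K{|K|}\tanh(r|K|).
\end{equation}
The function $A(z)$ is real and equals $A(1/z)$. To obtain $Z=A+iv$, it is enough to choose
\begin{equation}
T=\left(\frac{1-v+iA}{1+v-iA}\right)^{1/2},\quad K=\frac{T}{r|T|}\,\mathrm{artanh}|T|.
\end{equation}
For $0<v<1$, the ratio under the root has modulus in $(0,1)$ and argument in $(-\pi,\pi)$. Thus $K$ is a real-analytic function of $A=\sum_d2g_d\cos k_d$, where $e^{ik_d}=z^{L^{d-1}}$. Its Fourier coefficients in the $k_d$, which are the pump tones, decay exponentially with lattice distance. In a lossless cavity, $\tanh(rs)$ is replaced with $2x/(1+x^2)$. This covers $(0,1)$ below threshold, so the construction applies there as well.

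\subsection{Overlap integrals}\label{app:oam}
The signal profiles are $w^je^{-|w|^2/2}/\sqrt{\pi j!}$, and the idler profiles are their complex conjugates. In a thin crystal, a pump profile $E$ couples signal $j$ to idler $-j'$ with strength
\begin{equation}
\int\frac{d^2w}{\pi\sqrt{j!\,j'!}}\,E\,\bar w^jw^{j'}e^{-|w|^2}.
\end{equation}
We use $\int d^2w\,\bar w^kw^le^{-|w|^2/\rho}=\pi k!\rho^{k+1}\delta_{kl}$. The Gaussian $E=e^{-\gamma|w|^2}$ gives $C=\mathrm{diag}(\rho^{j+1})$. Multiplying it by $w$, or by $\bar w$, gives the entries $\sqrt{j+1}\,\rho^{j+2}$ at positions $(j+1,j)$, or $(j,j+1)$, respectively. The carrier of \eq{vortex} therefore has the off-diagonal entries
\begin{align}
(j+1,j):&\quad ig'\sqrt{j+1}\,\rho^{j+1},\nonumber\\
(j,j+1):&\quad ig'\sqrt{j+1}\,\rho^{j+2},
\end{align}
which are those of $iA'C$. Adding the sidebands, we find
\begin{equation}
K=[1+i(A\otimes1+1\otimes A')](1\otimes C).
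\end{equation}
Two signals, or two idlers, carry a total OAM of magnitude at least 2, which this pump does not supply. No other pairs are created, and \eq{Aoam} follows.

\subsection{Minimal number of pump tones}\label{app:min}
A common rotation of the idler quadratures, or of the signal quadratures, only multiplies $K$ by a phase. We may thus assume that $P$ is measured. For a Laurent polynomial, let a star denote conjugation of the coefficients together with inversion of the variables. Define $F(z)=K(z)K(1/z)$ and
\begin{equation}\label{eq:f}
f=1+i\sum_{d=1}^Dg_d(z_d+z_d^{-1}),\qquad z_d=z^{L^{d-1}}.
\end{equation}
Since $f+f^*=2$, the polynomials $f$ and $f^*$ are coprime.

By Eqs.~(\ref{eq:B}) and (\ref{eq:cayley}), the nullifiers act on $|\psi\rangle$ as $[(1-iA)B-(1+iA)]\vec a^\dag/(i\sqrt2)$. Any combination $c^\dag$ of creation operators has $\langle cc^\dag\rangle\geq[c,c^\dag]$. With $z=e^{ik}$, it follows that
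\begin{equation}
\Gamma_{nn}\geq\int_0^{2\pi}\frac{dk}{2\pi}\,|f^*B-f|^2.
\end{equation}
By \eq{Bz}, $|B|\leq1$ and $B\to F/|F|$ almost everywhere as $r\to\infty$. So $\Gamma_{nn}\to0$ requires $f^*F=f|F|$. Squaring and cancelling $F$ gives the polynomial identity
\begin{equation}\label{eq:id}
f^{*2}F=f^2F^*.
\end{equation}

Let $D=1$. The polynomial $f$ has a nonzero root, which lies off the unit circle because $\mathrm{Re}f=1$ there. By \eq{id}, it is a multiple root of $F$. One tone makes $F$ constant. Two tones give $F=(\kappa+\kappa'z^q)(\kappa+\kappa'z^{-q})$ with $q\neq0$. Each factor has simple roots, and a common root satisfies $z^{2q}=1$, so it lies on the unit circle. At least three tones are needed.

Now let $D\geq2$, and suppose that \eq{id} holds for a pump with $\ell\leq2D$ tones at distinct offsets $p_1,\dots,p_\ell$. We reach a contradiction in three steps.

\emph{Step 1: for large $L$, the $z_d$ may be treated as independent.} Consider $\mathbb Z^{\ell+D}$ with basis $\pi_1,\dots,\pi_\ell,e_1,\dots,e_D$, and the linear map $\phi$ defined by $\phi(\pi_k)=p_k$ and $\phi(e_d)=L^{d-1}$. Every exponent in the expansion of \eq{id} is the image of an element of the finite set
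\begin{equation}
\mathcal E=\big\{\pi_k-\pi_l+e+e':\ e,e'\in\{0,\pm e_1,\dots,\pm e_D\}\big\}.
\end{equation}
Take the differences of elements of $\mathcal E$ that $\phi$ sends to zero, and let $\mathcal R$ be the set of integer points in their rational span. Two elements of $\mathcal E$ agree modulo $\mathcal R$ exactly when they have the same image. The cancellations in \eq{id} therefore persist when the exponents are taken in the torsion-free group $\Lambda=\mathbb Z^{\ell+D}/\mathcal R$, where $K$ still has $\ell$ distinct terms.

For given $D$, only finitely many sets $\mathcal R$ can occur. In each one that contains a nonzero vector $\sum_dc_de_d$, fix such a vector. That set can occur only if $\sum_dc_dL^{d-1}=0$, which has finitely many solutions $L$. Choose $L_0$ larger than all of these solutions. For $L\geq L_0$, the $e_d$ are then independent in $\Lambda$. Extend them to a basis of $\Lambda\otimes\mathbb Q$ and clear denominators. Equation~(\ref{eq:id}) becomes an identity between Laurent polynomials in independent variables $y_1,\dots,y_{D'}$, with $D'\geq D$ and $z_d=y_d^\nu$ for some integer $\nu\geq1$.

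\emph{Step 2: $f$ divides $K$.} We first show that $f$ is irreducible in the $y_d$. Let $Y$ be its zero set in $(\mathbb C\setminus\{0\})^D$. At a critical point of $f$, all $y_d^{2\nu}=1$, so $\mathrm{Re}f=1$. The gradient thus never vanishes on $Y$. Hence $f$ has no repeated factor, and the irreducible components of $Y$ are disjoint.

The highest and lowest coefficients of $f$ in any one variable $y_d$ are constants. Each irreducible factor therefore involves $y_d$, and its own extreme coefficients are monomials. Consequently, each component contains a point with any prescribed nonzero values of the other $D-1$ variables. In particular, for every $\zeta$ with $\zeta^\nu=1$, it contains a point with $y_1^2=\zeta$; here we use $D\geq2$. That point is fixed by the symmetry $y_1\to\zeta/y_1$ of $f$. As the components are disjoint, this symmetry maps each of them to itself.

For fixed $y_2,\dots,y_D$, the group generated by these symmetries permutes the roots $y_1$ of $f$ transitively. A component contains one of those roots, hence all of them, and so equals $Y$. Thus $f$ is irreducible, and it stays so when the other $D'-D$ variables are adjoined.

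Laurent polynomials factor uniquely, so \eq{id} implies that $f$ divides $K(y)$ or $K(1/y)$. Since $f(1/y)=f(y)$, it divides $K(y)$ in both cases. Group the terms of $K$ by their exponents modulo the lattice spanned by the $e_d$. Multiplication by $f$ preserves these classes, so each group is itself a multiple of $f$. Dividing one group by a monomial, we obtain a nonzero Laurent polynomial $K_0=fh$ in $z_1,\dots,z_D$ with at most $2D$ terms.

\emph{Step 3: no such multiple exists.} The Newton polytope of $K_0$, the convex hull of its exponents, is the Minkowski sum of those of $f$ and $h$. That of $f$ is the cross-polytope, with the $2D$ vertices $\pm e_d$. The normal fan of a Minkowski sum is the common refinement of the normal fans of its summands~\cite{Ziegler1995}, so the polytope of $K_0$ has at least $2D$ vertices. It must then have exactly $2D$. Every term of $K_0$ is a vertex, and the two normal fans coincide.

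Each edge of this polytope is therefore parallel to some $e_c\pm e_d$ with $c\neq d$, and joins exponents whose total degrees have equal parity. The edges connect all the vertices, so $K_0(-z)=\pm K_0(z)$, where all $D$ variables change sign. It follows that $f(-z)=f^*$ also divides $K_0$, and hence so does $ff^*$.

Now keep only the terms of highest total degree in $z_1$ and $z_2$. This operation respects products. It turns $ff^*$ into $(g_1z_1+g_2z_2)^2$. It turns $K_0$ into a sum of exactly two monomials, because it selects an edge of the polytope. But such a binomial has a nonzero gradient at each of its zeros with nonzero coordinates, so it cannot have the repeated factor $g_1z_1+g_2z_2$. This contradiction proves that $\ell\geq2D+1$. Equation~(\ref{eq:pump}) attains the bound.

\end{document}
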